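\documentclass[journal,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\liq}{\mathrm{liq}}
\newcommand{\vap}{\mathrm{vap}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Minimum Energy of Arbitrary Distillation Networks for Ideal Multicomponent Mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines the least energy with which distillation can convert given feeds into given products, for mixtures with constant relative volatilities and constant molar overflow. The minimum is taken over all finite networks of equilibrium stages, with any number of feeds, products, recycles, reboilers and condensers. Each separation task defines an explicit piecewise rational function of one variable. Without heat recovery, the minimum boilup is shown to be the supremum of this function. For a single feed this gives a closed form and proves the conjecture of Halvorsen and Skogestad that no adiabatic configuration needs less energy than the generalized Petlyuk arrangement. With ideal heat recovery and at least three components, the minimum is determined by an average of the same function, and it coincides with the second-law limit. With two components, heat recovery saves nothing.
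\end{abstract}

\begin{IEEEkeywords}
distillation, minimum energy, Petlyuk arrangement, Underwood roots, process synthesis, convex duality
\end{IEEEkeywords}

\section{Introduction}
\subsection{Background and Motivation}
Distillation performs most of the liquid separations in the chemical industry, and the heat supplied to the reboilers is a large part of its operating cost. This heat depends strongly on how the columns are connected. A standard family of configurations already has more than half a million members for six components, and finding the best member is a nonconvex mixed-integer problem \cite{GAT2020}.

A search within one family cannot exclude that some other flowsheet does better. Stages can be connected in any pattern, streams can be recycled or remixed, and heat can be added anywhere. The second law gives a bound for all such networks, but the best known columns stay well above it. It is therefore of interest to know the exact limit, in the ideal-mixture model on which shortcut design is based.

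\subsection{Related Work and Our Contributions}
Underwood \cite{U1948} found the minimum vapor flow of a column with one feed and two products, and a geometric interpretation of his roots was given in \cite{FF1953}. The fully thermally coupled arrangement is due to Petlyuk et al.\ \cite{PPS1965}. Its minimum vapor flow was derived, and compared with that of other standard configurations, for three components in \cite{FK1987} and for more components in \cite{FA2001}. Halvorsen and Skogestad \cite{HS2003} treated any number of components and products. They showed that the generalized Petlyuk arrangement needs as much vapor as the most difficult two-product split. They conjectured that no configuration with adiabatic sections and without internal heat exchange needs less. We are not aware of a proof.

Later work has optimized globally over regular-column configurations \cite{N2016,GAT2020}, and has found the minimum reflux of one column with several feeds and products \cite{JTA2022}. In \cite{DM2002} the synthesis of general networks is written as an infinite linear program, which is approximated numerically. Reversible distillation and internal heat exchange are studied in \cite{PPS1965,H2001}. These results leave three questions:
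\begin{enumerate}
\item Is the Petlyuk arrangement optimal among all networks?
\item What is the minimum boilup for several feeds and arbitrary products, where no candidate for an optimal arrangement is known?
\item How much more can be saved by recovering heat inside the network?
\end{enumerate}
Our contributions answer all three:
\begin{enumerate}
\item A lower bound is proved for every network. It settles the conjecture of \cite{HS2003}, and it also covers non-adiabatic sections.
\item The bound is proved to be achievable for every task. The optimization over networks thus reduces to a search over one scalar.
\item With heat recovery, the second-law limit is proved to be achievable whenever there are at least three components. With two components the minimum is unchanged.
\end{enumerate}
Table~\ref{table} compares these results, marked with $*$, with earlier ones.

Several of our tools are known. The linear forms below are those of Underwood. Their roots also serve as Riemann invariants in chromatography \cite{RAA1970}, which is a system of Temple type \cite{T1983}. Lemma~\ref{monotone} is close to the known descriptions of the entropies of such systems \cite{JPP1995,S2000}. We prove it in full, since we need it for nonsmooth functions. Viewing a network as a linear combination of units follows \cite{DM2002}, and obtaining state functions from the Hahn--Banach theorem follows \cite{FL1983}.

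\begin{table*}[t]
\caption{\label{table}Minimum Energy Results for Ideal Mixtures}
\centering
\begin{tabular}{|l|l|l|}
\hline
Task & Particular arrangements & All networks\\ \hline
One feed, two products & closed form \cite{U1948} & $*$closed form (Corollary~\ref{single})\\ \hline
One feed, many products & closed form \cite{FK1987,FA2001,HS2003} & conjectured in \cite{HS2003}, $*$proved (Corollary~\ref{petlyuk})\\ \hline
Many feeds, many products & one column \cite{JTA2022} & $*$scalar search (Theorem~\ref{boilup})\\ \hline
Any task, with heat recovery & reversible arrangements \cite{H2001} & $*$exact (Theorem~\ref{recovery})\\ \hline
\end{tabular}
\end{table*}

Section~\ref{model} defines the networks and the two energy measures, and Section~\ref{lower} proves the lower bound. The minimum boilup is found in Section~\ref{secboilup}, and the minimum heat with recovery in Section~\ref{secrecovery}. Section~\ref{examples} gives examples, and Section~\ref{conclusion} concludes. The longer proofs are in the appendices.

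\section{System Model}\label{model}
Consider $n\ge2$ components with relative volatilities $\alpha_1>\dots>\alpha_n>0$ at a fixed pressure. Let $\Delta$ be the simplex of compositions and $\Delta^\circ$ its interior. A liquid $x\in\Delta$ is in equilibrium with the vapor $y$ given by
\begin{equation}\label{vle}
y_i=\frac{\alpha_ix_i}{a(x)},\qquad a(x)=\sum_{i=1}^n\alpha_ix_i .
\end{equation}
The boiling temperature is a decreasing function of $a(x)$. Latent heats are equal and constant, and sensible heat is neglected. Heat is therefore measured in moles vaporized.

A \emph{stream} is a pair $s=(m,\phi)$, with component flows $m\in\mathbb{R}_+^n$ and phase $\phi\in\{\liq,\vap\}$. Put $|m|=\sum_im_i$. The vapor flow $v(s)$ is $|m|$ for a vapor and $0$ for a liquid. A stream is \emph{interior} if all $m_i>0$. A two-phase stream is treated as two streams. A function of streams is applied to a list by summing over the list.

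There are two kinds of units.
\begin{enumerate}
\item A \emph{splitter} divides a stream into streams of the same phase and composition.
\item A \emph{stage} has finitely many inlets and the two outlets $(Lx,\liq)$ and $(Vy,\vap)$, where $L,V\ge0$ and $x,y$ satisfy \eqref{vle}. Every component is conserved. The \emph{duty} of the stage is $h=V-v(\text{inlets})$.
\end{enumerate}
Adiabatic trays have $h=0$, reboilers have $h>0$, and condensers have $h<0$. Mixers, total reboilers and total condensers are stages with one zero outlet. A \emph{network} is any finite set of connected units in steady state, with recycles allowed. Column sequences, side draws, thermal couplings and dividing walls are all included.

\subsection{Energy Measures and Problem Formulation}
A \emph{task} consists of finite lists $\cF$ and $\cP$ of nonzero feed and product streams. The two lists carry the same positive total flow of each component. Let $\Phi$ be the total feed flow and put $H=v(\cP)-v(\cF)$.

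Write $z^+=\max(z,0)$ and $z^-=\max(-z,0)$. A network whose stages have liquid compositions $x^j$ and duties $h_j$ has the \emph{boilup}
\begin{equation}
B=\sum_j h_j^+ .
\end{equation}
With ideal heat recovery, heat removed from a stage can be supplied to any stage that is not hotter. The external heat requirement is then given by the heat cascade \cite{LF1978},
\begin{equation}\label{Qdef}
Q=\max_{\tau\ge0}\ \sum_{j:\,a(x^j)\le\tau}h_j .
\end{equation}
We have $\max(0,H)\le Q\le B$. Both costs scale linearly with the flows, and both are subadditive when networks are combined.

Pure products can in general only be approached. We therefore define $B_{\min}$ as the least $b$ such that, for every $\epsilon>0$, some network with feeds $\cF$ has $B\le b+\epsilon$ and delivers products of the prescribed phases whose flows are within $\epsilon$ of $\cP$. We define $Q_{\min}$ in the same way. The problem is to find these two numbers.

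\subsection{Underwood Forms and Their Roots}
For $t\in T=(0,\infty)\setminus\{\alpha_1,\dots,\alpha_n\}$ define
\begin{equation}\label{u}
u_t(s)=\sum_{i}\frac{\alpha_im_i}{\alpha_i-t}-v(s).
\end{equation}
For a vapor this equals $\sum_i tm_i/(\alpha_i-t)$. The \emph{separation curve} of a task is
\begin{equation}\label{D}
D(t)=u_t^-(\cP)-u_t^-(\cF),
\end{equation}
where the negative part is taken for each stream before summing. Since $u_t(\cP)-u_t(\cF)=-H$, we also have
\begin{equation}\label{Dplus}
D(t)=u_t^+(\cP)-u_t^+(\cF)+H.
\end{equation}
All streams have $u_t\ge0$ for $t<\alpha_n$ and $u_t\le0$ for $t>\alpha_1$. Hence $D=0$ on the first range and $D=H$ on the second.

Let $I_k=(\alpha_{k+1},\alpha_k)$ and $I=\bigcup_{k=1}^{n-1}I_k$. For an interior stream, $u_t$ increases from $-\infty$ to $+\infty$ on $I_k$, so it has one simple root $\theta_k$ there. By partial fractions, a vapor $y\in\Delta^\circ$ with roots $\theta=(\theta_1,\dots,\theta_{n-1})$ satisfies
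\begin{equation}\label{pf}
\sum_i\frac{y_i}{t-\alpha_i}=\frac{\prod_k(t-\theta_k)}{\prod_i(t-\alpha_i)} .
\end{equation}
Taking residues, and setting $t=0$, gives
\begin{equation}\label{coord}
y_i=\frac{\prod_k(\alpha_i-\theta_k)}{\prod_{j\ne i}(\alpha_i-\alpha_j)},\quad
a=\frac{\prod_i\alpha_i}{\prod_k\theta_k},\quad x_i=\frac{ay_i}{\alpha_i},
\end{equation}
where $x$ is the liquid in equilibrium with $y$ and $a=a(x)$. Conversely, \eqref{coord} defines a point of $\Delta^\circ$ for each $\theta$ in the box $\Theta=\prod_kI_k$. Thus $\theta\mapsto y$ and $\theta\mapsto x$ are diffeomorphisms from $\Theta$ onto $\Delta^\circ$.

\section{A Lower Bound for Every Network}\label{lower}
All components in \eqref{vle} share one positive denominator. As a consequence,
\begin{equation}\label{sign}
u_t(y,\vap)=\frac{t}{a(x)}\,u_t(x,\liq),
\end{equation}
so the two outlets of a stage never have opposite signs of $u_t$. Put $\sigma_t(x)=\one\{u_t(x,\liq)<0\}$.

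\begin{lemma}\label{converse}
For every $t\in T$, a stage with liquid composition $x$ and duty $h$ satisfies
\begin{equation}\label{stage}
u_t^-(\mathrm{outlets})-u_t^-(\mathrm{inlets})\le h\,\sigma_t(x).
\end{equation}
Equality holds if $u_t$ has the same strict sign on all inlets and outlets. Every network with feeds $\cF$ and products $\cP$ satisfies
\begin{equation}\label{net}
D(t)\le\sum_jh_j\,\sigma_t(x^j)\le B .
\end{equation}
\end{lemma}
\begin{proof}
Conservation of the components gives $u_t(\text{outlets})=u_t(\text{inlets})-h$. With $\sigma=\sigma_t(x)$, \eqref{sign} yields
\[
u_t^-(\text{outlets})=-\sigma u_t(\text{outlets})=-\sigma u_t(\text{inlets})+\sigma h .
\]
Each inlet satisfies $-\sigma u_t\le u_t^-$, with equality under the stated sign condition. This proves \eqref{stage}. A splitter conserves $u_t^-$. When we sum over all units, each internal stream occurs once as an outlet and once as an inlet, and \eqref{net} follows.
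\end{proof}

The second law is an average of these bounds over $t$. To state this, let $\rho=\ln(\alpha_1/\alpha_n)$ and
\begin{equation}
G(s)=\sum_im_i\ln\frac{m_i}{|m|}+\one\{\phi=\liq\}\sum_im_i\ln\alpha_i ,
\end{equation}
with $0\ln0=0$.

\begin{lemma}\label{mean}
For every $x\in\Delta$,
\begin{equation}\label{sigint}
\int_I\sigma_t(x)\frac{dt}{t}=\ln\frac{\alpha_1}{a(x)} .
\end{equation}
For every task, $D$ is bounded and
\begin{equation}\label{Dbar}
\bar D:=\frac1\rho\int_ID(t)\frac{dt}{t}=\frac{G(\cP)-G(\cF)+H\ln\alpha_1}{\rho}.
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{appmean}.
\end{proof}

\section{Minimum Boilup}\label{secboilup}
In this section we show that Lemma~\ref{converse} contains every obstruction. We first treat general tasks and then specialize to one feed.

\subsection{Arbitrary Feeds and Products}
\begin{theorem}\label{boilup}
For every task,
\begin{equation}
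B_{\min}=\sup_{t\in T}D(t).
\end{equation}
If all products are interior, then for each $b>B_{\min}$ a finite network delivers them exactly with $B<b$.
\end{theorem}

The proof is by duality. We develop it for a cost $C$ that is either $B$ or $Q$, so that it can be reused in Section~\ref{secrecovery}.

Let $W$ be the real vector space with basis $\{[z,\phi]:z\in\Delta^\circ,\ \phi\in\{\liq,\vap\}\}$. We identify an interior stream $(m,\phi)$ with $|m|\,[m/|m|,\phi]$, and a list with the sum of its streams. Any positively homogeneous function of streams, such as $u_t^-$, is then a linear functional on $W$. Let $W_0$ be the subspace on which the net flow of each component is zero.

Consider a finite family of unconnected stages whose nonzero inlets and outlets are interior. Its \emph{effect} is the sum of all outlets minus the sum of all inlets, which lies in $W_0$. A family with effect $\cP-\cF$ can be connected into a network for the task at no additional cost. Indeed, for each type $[z,\phi]$ we mix all feeds and outlets of that type, and split the result among the products and inlets of that type. For $w\in W_0$, let $c(w)$ be the infimum of $C$ over all families with effect $w$.

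\begin{lemma}\label{finite}
The function $c$ is finite, nonnegative and sublinear on $W_0$.
\end{lemma}
\begin{proof}
See Appendix~\ref{appfinite}.
\end{proof}

We call a linear functional $\Lambda$ on $W$ a \emph{monotone} if $\Lambda\le0$ on the effect of every stage with $h=0$. Let $c_k$ be the midpoint of $I_k$, and for $t\in I_k$ put
\begin{equation}\label{e}
e_t=u_t^-+\one\{t<c_k\}\,u_t .
\end{equation}
This equals $u_t^+$ for $t<c_k$ and $u_t^-$ otherwise. Hence, on an interior stream with roots $\theta$, $e_t$ vanishes unless $t$ lies between $\theta_k$ and $c_k$. Each $e_t$ is a monotone by Lemma~\ref{converse}. The next lemma says that there are essentially no others.

\begin{lemma}\label{monotone}
For every monotone $\Lambda$ there are a locally finite measure $\mu\ge0$ on $I$, a vector $b\in\mathbb{R}^n$ and a number $\gamma$ such that, for all interior streams $s=(m,\phi)$,
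\begin{equation}\label{rep}
\Lambda(s)=\int_Ie_t(s)\,\mu(dt)+\langle b,m\rangle+\gamma v(s).
\end{equation}
\end{lemma}
\begin{proof}
See Appendix~\ref{appmonotone}.
\end{proof}

\begin{proposition}\label{dual}
Suppose that all feeds and products are interior. There are $\gamma_0\ge0$ and a measure $\mu\ge0$ on $I$, with $\gamma_0+\mu(I)\le1$, such that
\begin{equation}\label{dualeq}
c(\cP-\cF)=\gamma_0H+\int_ID\,d\mu .
\end{equation}
If $C=Q$, then in addition the function
\begin{equation}\label{price}
p(\theta)=\gamma_0+\sum_k\mu\big((\alpha_{k+1},\theta_k)\big)
\end{equation}
satisfies $p(\theta)\le p(\theta')$ whenever $\prod_k\theta_k\le\prod_k\theta_k'$ and no coordinate of $\theta$ or $\theta'$ is an atom of $\mu$.
\end{proposition}
\begin{proof}
By Lemma~\ref{finite} and the Hahn--Banach theorem, there is a linear $\Lambda\le c$ on $W_0$ with $\Lambda(\cP-\cF)=c(\cP-\cF)$. Extend it linearly to $W$. A single stage has cost $h^+$ for both choices of $C$. Thus $\Lambda$ is a monotone and has the form \eqref{rep}.

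Fix $\theta\in\Theta$ with no coordinate at an atom of $\mu$, and let $x,y$ be given by \eqref{coord}. For small $\epsilon$ of either sign, consider the stage with inlets $(x+\epsilon y,\liq)$ and $((1-\epsilon)y,\vap)$, and outlets $(x,\liq)$ and $(y,\vap)$. Its duty is $\epsilon$. Denote its effect by $w_\epsilon(\theta)$. For fixed $t\in I_k\setminus\{\theta_k\}$ and small $\epsilon$, the equality case of Lemma~\ref{converse} gives
\[
e_t(w_\epsilon)=\epsilon\big(\one\{t<\theta_k\}-\one\{t<c_k\}\big).
\]
For small $\epsilon$, the functions $t\mapsto e_t(w_\epsilon)/\epsilon$ are uniformly bounded and vanish outside a fixed compact subset of $I$. By dominated convergence, $\Lambda(w_\epsilon)/\epsilon$ tends to
\[
p(\theta)=\gamma+\sum_k\int_{I_k}\big(\one\{t<\theta_k\}-\one\{t<c_k\}\big)\mu(dt).
\]
Since $\Lambda(w_\epsilon)\le\epsilon^+$ for both signs of $\epsilon$, we obtain $0\le p(\theta)\le1$.

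Let every $\theta_k$ decrease to $\alpha_{k+1}$, avoiding atoms. This shows that
\[
\gamma_0:=\gamma-\sum_k\mu\big((\alpha_{k+1},c_k)\big)\ge0,
\]
and $p$ takes the form \eqref{price}. Letting every $\theta_k$ increase to $\alpha_k$ then gives $\gamma_0+\mu(I)\le1$. Finally, $e_t(\cP-\cF)=D(t)-H\one\{t<c_k\}$ on $I_k$. Inserting this in \eqref{rep} proves \eqref{dualeq}.

Now let $C=Q$ and $\prod_k\theta_k\le\prod_k\theta_k'$. By \eqref{coord}, a stage at $\theta'$ is at least as hot as one at $\theta$. For $\epsilon>0$, the two stages with effects $w_\epsilon(\theta)$ and $w_{-\epsilon}(\theta')$ therefore have $Q=0$ together. Hence $\Lambda(w_\epsilon(\theta))+\Lambda(w_{-\epsilon}(\theta'))\le0$. Dividing by $\epsilon$ and letting $\epsilon\downarrow0$ gives $p(\theta)\le p(\theta')$.
\end{proof}

It remains to allow streams in which some components are absent.

\begin{lemma}\label{boundary}
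Let $E=\sup_TD$ or $E=\max(0,H,\bar D)$. Suppose that $c(\cP-\cF)\le E$ for all tasks with interior feeds and products. Then $C_{\min}\le E$ for every task. If the products are interior, they can be delivered exactly at a cost below any given number larger than $E$.
\end{lemma}
\begin{proof}
See Appendix~\ref{appboundary}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{boilup}]
For fixed $t$, $D(t)$ is continuous in the product flows. Hence \eqref{net} gives $B_{\min}\ge D(t)$ for all $t\in T$. Conversely, $D$ takes the values $0$ and $H$ on $T$. The right side of \eqref{dualeq} is therefore an average of values of $D$, and is at most $\sup_TD$. Lemma~\ref{boundary} completes the proof.
\end{proof}

The supremum is easy to compute. The roots of the feeds and products divide $I$ into finitely many intervals. On each of them $D$ has the form $d_0+\sum_id_i/(\alpha_i-t)$, so it is constant or has at most $2n-2$ critical points.

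\subsection{One Feed and the Petlyuk Arrangement}
Suppose that the feed is one stream, or a liquid and a vapor in equilibrium with each other. Let $f_i$ be its total component flows and $V_F$ its vapor flow. Let $\theta_k\in I_k$ be the roots of Underwood's feed equation
\begin{equation}
\sum_i\frac{\alpha_if_i}{\alpha_i-\theta}=V_F .
\end{equation}

\begin{corollary}\label{single}
For one feed and arbitrary products,
\begin{equation}\label{singleeq}
B_{\min}=\max_{1\le k<n}\ \sum_{s\in\cP}u_{\theta_k}^-(s).
\end{equation}
\end{corollary}
\begin{proof}
By \eqref{sign}, the parts of the feed have the same sign of $u_t$. On $I_k$ this is the sign of $t-\theta_k$. For every stream, $u_t$ is nondecreasing on $I_k$. For $t\ge\theta_k$ we have $D=u_t^-(\cP)$, which is nonincreasing. For $t\le\theta_k$ we have $D=u_t^+(\cP)+H$, which is nondecreasing. So $D$ is largest on $I_k$ at $\theta_k$, and $D(\theta_k)\ge\max(0,H)$. Now apply Theorem~\ref{boilup}.
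\end{proof}

The right side of \eqref{singleeq} is convex and piecewise linear in the product flows. Minimizing the boilup over all networks, subject to linear purity and recovery constraints, is thus a linear program.

\begin{corollary}\label{petlyuk}
For one feed and liquid products,
\begin{equation}\label{split}
B_{\min}+V_F=\max_{k}\ \max_{d}\ \sum_i\frac{\alpha_id_i}{\alpha_i-\theta_k},
\end{equation}
where $d$ ranges over the sums of subsets of the products. In particular, for pure products,
\begin{equation}\label{peak}
B_{\min}+V_F=\max_k\ \sum_{i\le k}\frac{\alpha_if_i}{\alpha_i-\theta_k}.
\end{equation}
\end{corollary}
\begin{proof}
Here $H=-V_F$, so \eqref{Dplus} gives $D(\theta_k)+V_F=u_{\theta_k}^+(\cP)$. A sum of positive parts equals the largest sum over a subset. For pure products, the positive terms are those with $i\le k$.
\end{proof}

The sum in \eqref{split} is Underwood's expression for the top vapor flow of a two-product column with distillate $d$. The generalized Petlyuk arrangement needs the largest of these flows over its product splits \cite{HS2003}, and by Corollary~\ref{petlyuk} no network needs less. This proves the conjecture of Halvorsen and Skogestad. Formula \eqref{peak} is the highest peak of their $V_{\min}$ diagram.

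\section{Minimum Heat With Heat Recovery}\label{secrecovery}
Heat recovery replaces the supremum of $D$ by its average \eqref{Dbar}, provided that stages of different compositions can have the same temperature.

\begin{theorem}\label{recovery}
If $n\ge3$, then for every task
\begin{equation}
Q_{\min}=\max(0,H,\bar D).
\end{equation}
If $n=2$, then $Q_{\min}=B_{\min}$. In both cases, interior products can be delivered exactly with $Q$ arbitrarily close to $Q_{\min}$.
\end{theorem}
\begin{proof}
Integrating \eqref{net} and using Lemma~\ref{mean}, we find for every network
\[
\rho\bar D\le\sum_jh_j\ln\frac{\alpha_1}{a(x^j)}
=\int_{\alpha_n}^{\alpha_1}\sum_{j:\,a(x^j)\le\tau}h_j\,\frac{d\tau}{\tau}\le\rho Q .
\]
By \eqref{Dbar}, $\bar D$ is continuous in the product flows. Hence $Q_{\min}\ge\max(0,H,\bar D)$.

Let $n\ge3$. Consider a task with interior feeds and products, and take $\mu$ from Proposition~\ref{dual} with $C=Q$. For an interval $J=[r,r']$ write $\|J\|=\ln(r'/r)$. Let $J\subset I_j$ and $K\subset I_k$, with $j\ne k$, be compact intervals whose endpoints are not atoms. We claim that
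\begin{equation}\label{JK}
\|J\|\le\|K\|\quad\Longrightarrow\quad\mu(J)\le\mu(K).
\end{equation}
Choose $\theta$ with $\theta_j=\max J$ and $\theta_k=\min K$, and $\theta'$ with $\theta_j'=\min J$ and $\theta_k'=\max K$. Let their other coordinates be equal and not atoms. The product of the coordinates of $\theta'$ is at least that of $\theta$. Thus $\mu(K)-\mu(J)=p(\theta')-p(\theta)\ge0$, which is \eqref{JK}.

If $\mu$ had an atom in $I_j$, then by \eqref{JK} infinitely many disjoint intervals in $I_k$ would each carry at least its mass. This is impossible, since $\mu(I)\le1$. So $\mu$ has no atoms, and $\mu(J)=\mu(K)$ whenever $\|J\|=\|K\|$. Two short intervals in the same $I_j$ can be compared through a third one in $I_k$. The mass of a short interval therefore depends only on $\|J\|$, and $\mu=\kappa\,dt/t$ for some $\kappa\ge0$. Now \eqref{dualeq} reads
\[
c(\cP-\cF)=\gamma_0H+\kappa\rho\bar D,\qquad \gamma_0+\kappa\rho\le1 .
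\]
This is at most $\max(0,H,\bar D)$, and Lemma~\ref{boundary} finishes this case.

Let $n=2$ and $t\in I_1$. Then $\sigma_t(x)=1$ exactly when $a(x)<\alpha_1\alpha_2/t$. The middle term of \eqref{net} is thus one of the sums in \eqref{Qdef}, so $D(t)\le Q$. Outside $I_1$ we have $D\in\{0,H\}$, and again $D\le Q$. Since $Q\le B$, the claim follows from Theorem~\ref{boilup}.
\end{proof}

\section{Numerical Examples and Discussion}\label{examples}
Table~\ref{numbers} evaluates the two theorems for four tasks in which all feeds and products are liquid.

\begin{table}[t]
\caption{\label{numbers}Exact Limits, Rounded to Three Decimals}
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$\alpha$ & Feeds & Products & $B_{\min}$ & $Q_{\min}$\\ \hline
$(2,1)$ & $\frac12(1,1)$ & pure & 1.500 & 1.500\\ \hline
$(4,2,1)$ & $\frac13(1,1,1)$ & pure & 1.366 & 0.792\\ \hline
$(4,2,1)$ & $\frac13(1,1,1)$ & $\frac13(0,1,0)$, $\frac13(1,0,1)$ & 0.882 & 0.459\\ \hline
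$(4,2,1)$ & $(1,1,0)$, $(0,1,1)$ & pure & 3.000 & 2.000\\ \hline
\end{tabular}
\end{table}

\subsection{One Feed}
The equimolar ternary feed has the roots $2\pm2/\sqrt7$. For pure products, the direct sequence of two columns needs $2.072$, and the Petlyuk arrangement attains the limit $1.366$. Heat recovery lowers the limit to $\ln3/\ln4$.

In the third row only the middle component is extracted. An ordinary two-product column cannot do this. Separating all three components and remixing two of them costs $1.366$, whereas the true limit is $\sqrt7/3$.

\subsection{Several Feeds}
In the last row, $D(t)=\min\{4/(4-t),\,2/(t-2)\}$ on $I_1$ and $D(t)=\min\{2/(2-t),\,1/(t-1)\}$ on $I_2$. Both pieces peak at $3$. Two separate binary columns need $6$. Blending the feeds and then using a Petlyuk arrangement needs $6.18$.

\subsection{Scope of the Results}
Theorem~\ref{boilup} extends to unequal constant latent heats. It suffices to measure each component flow in units of its latent heat, which preserves the form of \eqref{vle}; see \cite{MTA2023} for this transformation. Theorem~\ref{recovery} uses equal latent heats.

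The achievability proofs show that suitable finite networks exist. They do not bound the number of stages or the recycle flows, which may be large near the limit. Operation at several pressures and nonideal mixtures lie outside the model.

\section{Conclusion}\label{conclusion}
We determined the minimum energy of ideal multicomponent distillation over all networks of equilibrium stages, for any feeds and products. The minimum boilup is the supremum of the separation curve. For one feed it is attained at an Underwood root, which proves that the generalized Petlyuk arrangement is optimal. With heat recovery the second-law limit is achievable for three or more components, while nothing is gained for two. It remains open how fast these limits can be approached as the number of stages grows.

\appendices
\section{Proof of Lemma~\ref{mean}}\label{appmean}
For $x\in\Delta^\circ$ with roots $\theta$, we have $\sigma_t(x)=1$ on $I$ exactly when $t\in\bigcup_k(\alpha_{k+1},\theta_k)$. By \eqref{coord}, the integral in \eqref{sigint} equals $\sum_k\ln(\theta_k/\alpha_{k+1})=\ln(\alpha_1/a)$. For any $x\in\Delta$, the function $t\mapsto u_t(x,\liq)$ has finitely many zeros. Hence \eqref{sigint} extends to $\Delta$ by dominated convergence.

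There is a constant $M$, depending only on the volatilities, such that $u_t^-(s)\le M|m|$ for $t\in[c_k,\alpha_k)$ and $u_t^+(s)\le M|m|$ for $t\in(\alpha_{k+1},c_k)$. By \eqref{D} and \eqref{Dplus}, $|D|\le(M+1)\Phi$. Both sides of \eqref{Dbar} are therefore continuous in the streams, and we may assume that all streams are interior.

Let $s$ have roots $\theta$, and let $x,y,a$ be given by \eqref{coord}. We have
\[
\frac{u_t(s)}{t}=\sum_im_i\Big(\frac1t+\frac1{\alpha_i-t}\Big)-\frac{v(s)}{t}.
\]
Integrate over $\bigcup_k(\alpha_{k+1}+\epsilon,\theta_k)$. By \eqref{coord}, $\sum_k\ln\theta_k$ and $\sum_k\ln|\alpha_i-\theta_k|$ equal $-\ln a$ and $\ln y_i$, up to constants. As $\epsilon\downarrow0$ this gives
\begin{multline*}
\sum_k\int_{\alpha_{k+1}+\epsilon}^{\alpha_k}u_t^-(s)\frac{dt}{t}
=\sum_im_i\ln(ay_i)+v(s)\ln\frac{\alpha_1}{a}\\
+\langle\beta(\epsilon),m\rangle+o(1),
\end{multline*}
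where the vector $\beta(\epsilon)$ does not depend on $s$. For either phase, the first two terms on the right sum to $G(s)+v(s)\ln\alpha_1$. The terms with $\beta(\epsilon)$ cancel between $\cP$ and $\cF$, which proves \eqref{Dbar}.

\section{Proof of Lemma~\ref{finite}}\label{appfinite}
Nonnegativity is clear. Sublinearity follows by scaling families and taking their unions. For finiteness, write $w\ne0$ as $\cP-\cF$ with lists of interior streams. Condense and mix all feeds into one liquid with flows $m$.

A stage can divide any liquid $m'$ into the vapor with flows $\pi_im_i'$ and the liquid with flows $(1-\pi_i)m_i'$, where $\pi_i=\alpha_i/(1+\alpha_i)$. These outlets satisfy \eqref{vle}. Apply this operation to $m$, condense the vapor, and repeat on both outlets for $N$ generations. This gives $2^N$ interior liquids. One that has passed $r$ times through a vapor outlet has the flows $m_i\pi_i^r(1-\pi_i)^{N-r}$.

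Mix these liquids in $n$ groups, according to which $\pi_i$ is nearest to $r/N$. Let $A_N$ be the matrix whose columns are the resulting flow vectors. The $\pi_i$ are distinct, so the law of large numbers gives $A_N\to\operatorname{diag}(m)$. For large $N$, the vector $A_N^{-1}q$ is thus positive for the flow vector $q$ of each product. The sum of these vectors over the products is $A_N^{-1}m=(1,\dots,1)^{\mathsf T}$. They are therefore valid split fractions, and splitting and mixing the $n$ liquids gives the product flows exactly. Total reboilers then produce the vapor products.

\section{Proof of Lemma~\ref{monotone}}\label{appmonotone}
We derive a differential equation that every monotone satisfies in the coordinates $\theta$, and then solve it. Write $\partial_k=\partial/\partial\theta_k$.

\emph{Step 1: the equation.} A mixer has zero duty, so $z\mapsto\Lambda[z,\liq]$ and $z\mapsto\Lambda[z,\vap]$ are convex on $\Delta^\circ$. They are thus locally Lipschitz and differentiable almost everywhere. Put
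\[
f(\theta)=\Lambda[y(\theta),\vap],\qquad g(\theta)=\Lambda[x(\theta),\liq].
\]
Let $\sum_id_i=0$. For small $\epsilon$, the stage with inlets $(x+\epsilon d,\liq)$ and $(y-\epsilon d,\vap)$, and outlets $(x,\liq)$ and $(y,\vap)$, has zero duty. Hence
\[
\Lambda[x+\epsilon d,\liq]+\Lambda[y-\epsilon d,\vap]
\]
has a minimum at $\epsilon=0$. For almost every $\theta$, the gradients of the two convex functions, at $x$ and at $y$, therefore agree on all such $d$.

From \eqref{coord} we get $\partial_ky_i=-y_i/(\alpha_i-\theta_k)$ and $\partial_ka=-a/\theta_k$. Thus
\[
\partial_kx_i=-\frac{\alpha_ix_i}{\theta_k(\alpha_i-\theta_k)}=\frac{a}{\theta_k}\,\partial_ky_i .
\]
It follows that
\begin{equation}\label{first}
\partial_kg=\frac{a}{\theta_k}\,\partial_kf
\end{equation}
almost everywhere. Since $f$ and $g$ are locally Lipschitz, \eqref{first} also holds in the sense of distributions. Equating the mixed derivatives of $g$ gives, for $j\ne k$,
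\begin{equation}\label{epd}
(\theta_j-\theta_k)\,\partial_j\partial_kf=\partial_kf-\partial_jf .
\end{equation}

\emph{Step 2: the measure.} Applying $\partial_k$ to \eqref{epd} yields $(\theta_j-\theta_k)\,\partial_j\partial_k^2f=\partial_k^2f$. The difference $\theta_j-\theta_k$ does not vanish on $\Theta$. Hence the distribution
\[
\frac{\partial_k^2f}{\prod_{j\ne k}|\theta_j-\theta_k|}
\]
has zero derivative in every $\theta_j$ with $j\ne k$. As $\Theta$ is a box, it depends on $\theta_k$ only. It is also nonnegative, because $y$ is affine in $\theta_k$ and so $f$ is convex in $\theta_k$. It is therefore a locally finite measure on $I_k$. We write this measure as $\omega\mu$, where $\omega(t)=t/\prod_i|t-\alpha_i|$. This defines $\mu$ on $I$.

Let $\Lambda_\mu=\int_Ie_t\,\mu(dt)$. The integral is finite, since for each interior stream the integrand is continuous with compact support in $I$. Moreover, $\Lambda_\mu$ is a monotone. Its functions $f_\mu$ and $g_\mu$ therefore satisfy \eqref{first} and \eqref{epd}. For $t\in I_k$, \eqref{pf} gives
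\[
u_t(y(\theta),\vap)=\omega(t)\,(t-\theta_k)\prod_{j\ne k}|t-\theta_j| .
\]
So $e_t(y(\theta),\vap)$ is affine in each $\theta_j$ with $j\ne k$. Its second derivative in $\theta_k$ is $\omega(t)\prod_{j\ne k}|t-\theta_j|$ times the unit mass at $\theta_k=t$. Integrating over $t$ shows that $\partial_k^2f_\mu=\partial_k^2f$ for every $k$.

\emph{Step 3: the remainder.} The continuous function $r=f-f_\mu$ satisfies $\partial_k^2r=0$ for all $k$. It is thus a polynomial of degree at most one in each variable. For $j\ne k$ write
\[
r=r_0+r_1\theta_j+r_2\theta_k+r_3\theta_j\theta_k,
\]
with coefficients that depend on the other variables. Equation \eqref{epd} reduces to $r_1=r_2$, so $r$ is symmetric.

The symmetric polynomials of degree at most one in each of $n-1$ variables form a space of dimension $n$. The functions $y_1,\dots,y_n$ in \eqref{coord} belong to this space and are linearly independent. Hence $r=\langle b',y\rangle$ for some $b'\in\mathbb{R}^n$. By \eqref{first} and $\partial_kx=(a/\theta_k)\partial_ky$, the function $g-g_\mu-\langle b',x\rangle$ has zero gradient. It equals a constant, which we call $-\gamma$. Then \eqref{rep} holds with $b_i=b_i'-\gamma$.

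\section{Proof of Lemma~\ref{boundary}}\label{appboundary}
Let $\bar z\in\Delta^\circ$ be the overall feed composition. For $0<\delta<1$, let $\cF^\delta$ and $\cP^\delta$ be obtained by replacing each flow vector $m$ by $(1-\delta)m+\delta|m|\bar z$. These streams are interior, and the component totals and $H$ are unchanged.

We can convert $\cF$ into $\cF^\delta$ with boilup at most $\delta\Phi$. To do so, draw off a fraction $\delta$ of each stream, condense and mix these fractions, and return the same amounts in the original phases. The same construction converts $\cP$ into $\cP^\eta$ with boilup at most $\eta\Phi$. By \eqref{net}, $u_t^-(\cP^\eta)-u_t^-(\cP)\le\eta\Phi$ for all $t\in T$. For either choice of $E$ this implies
\begin{equation}\label{eta}
E(\cF,\cP^\eta)\le E(\cF,\cP)+\eta\Phi .
\end{equation}

Now let $\cP'$ be any list of interior products for the feeds $\cF$. We claim that
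\begin{equation}\label{usc}
\limsup_{\delta\downarrow0}E(\cF^\delta,\cP')\le E(\cF,\cP').
\end{equation}
For $E=\max(0,H,\bar D)$ this follows from \eqref{Dbar}. For $E=\sup_TD$, note that when $t$ is close enough to some $\alpha_i$, the pole in \eqref{u} gives all streams of $\cP'$ the same sign of $u_t$. For such $t$, \eqref{D} or \eqref{Dplus} shows that $D(t)\le\max(0,H)\le E(\cF,\cP')$, whatever the value of $\delta$. The same bound holds outside $[\alpha_n,\alpha_1]$. The remaining values of $t$ lie in a compact subset of $I$, on which $D$ converges uniformly as $\delta\downarrow0$. This proves \eqref{usc}.

Convert $\cF$ into $\cF^\delta$, and apply the hypothesis to the task $(\cF^\delta,\cP')$. The combined network delivers $\cP'$ exactly, and its cost can be made smaller than $E(\cF^\delta,\cP')+2\delta\Phi$. By \eqref{usc}, this is below any given number larger than $E(\cF,\cP')$ when $\delta$ is small. If $\cP$ is interior, take $\cP'=\cP$. Otherwise take $\cP'=\cP^\eta$, use \eqref{eta}, and let $\eta\downarrow0$.

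\end{document}
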